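\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\So}{\mathbf{S}_0}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Slopes of overconvergent 2-adic modular functions\\ via a Cauchy matrix.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Let $\So$ be the Banach space over $\Q_2$ of $2^{-1/2}$-overconvergent
cusp forms of weight~0 and tame level~1. The rule
$\sum a_nq^n\mapsto\sum a_{2n}q^n$ defines a compact operator $U$ on $\So$
(see \cite{katz}, \cite{coleman} for the general theory). Its \emph{slopes} are
the 2-adic valuations of its non-zero eigenvalues, and they can be read off from
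the Newton polygon of $\det(1-XU)$.

Buzzard and Calegari conjectured a formula for the 2-adic slopes of tame
level~1, and proved it in weight~0. To state their result, let $D$ be the
diagonal matrix with entries
$$d_n=\frac{2^{4n+1}\,(3n)!^2\,n!^2}{3\cdot(2n)!^4}\qquad(n\ge1).$$

\begin{theorem}[{\cite[Theorems 1 and 2]{BC}}]\label{main}
The power series $\det(1-XU)$ on $\So$ has the same Newton polygon as
$\det(1-XD)$.
\end{theorem}

Because $(2n)!/(2^nn!)$ is odd, $v_2(d_n)=1+2v_2((3n)!/n!)$. Passing from $n$ to
$n+1$ multiplies $(3n)!/n!$ by the even number $3(3n+1)(3n+2)$, so
\begin{equation}\label{increasing}
v_2(d_1)<v_2(d_2)<v_2(d_3)<\cdots.
\end{equation}
The theorem therefore gives

\begin{cor}
The slopes of $U$ on $\So$ are the numbers $1+2v_2((3n)!/n!)$ for $n\ge1$, each
with multiplicity one.
\end{cor}

This note gives a shorter proof of Theorem~\ref{main}. The new point is to use
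different bases in the source and the target of $U$. In the source we take the
polar parts of the powers of $j$, written in a Hauptmodul for $X_0(2)$. In the
target we take the powers of $1/j$. Up to a scaling of rows and columns, $U$ then
becomes the Cauchy matrix $(1/(k+l))_{k,l\ge1}$. One telescoping sum proves
this, and the same sum factors the Cauchy matrix.

The proof in \cite{BC}, which is the only earlier proof known to us, uses the
powers of the Hauptmodul on both sides. It derives a recurrence for the matrix
entries from a modular equation, verifies a closed formula for them, and writes
down triangular matrices whose product with $D$ should be~$U$. That
factorization is then checked with Dougall's ${}_7F_6$ summation, or
alternatively with Zeilberger's algorithm. We need none of these steps. Of later
work, Loeffler's spectral expansion theorem \cite{loeffler} takes the
factorization of \cite{BC} as input. The ghost conjecture of Bergdall and Pollack
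\cite{BP} would imply Theorem~\ref{main}, but the cases proved by Liu, Truong,
Xiao and Zhao \cite{LTXZ} have $p\ge11$.

We keep from \cite{BC} the plan of factoring $U$ through $D$ with outer factors
congruent to the identity, and the closing argument with principal minors. The
trace used in Lemma~\ref{trace} is classical (compare \cite{AL}), as is the
triangular factorization of Cauchy and Hilbert matrices (see \cite{choi}). We
claim no novelty for the binomial identity in Lemma~\ref{telescope}, whose right
side is familiar from the enumeration of planar maps (compare \cite{BMS}). The
closest precedent we know for our change of basis is in Gessel and Xin
\cite[\S4]{GX}. They use the substitution $x\mapsto x/(1+x)^3$, a rescaling of
(\ref{classical}) below, to relate the determinants $\det\binom{i+j}{2i-j}$ to
Hankel determinants, which are evaluated by Gauss's continued fraction.

\section{Weight Zero}

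Put $g=2^6\Delta(2\tau)/\Delta(\tau)$ and $t=2^6/j$. The function $g$ is
invariant under $\Gamma_0(2)$, has no zeros or poles in the upper half plane, and
vanishes at $q=0$. The transformation law of $\Delta$ and the classical formula
for $j$ on $X_0(2)$ read
\begin{equation}\label{classical}
g(-1/\tau)=\frac1{g(\tau/2)},\qquad t=\frac{g}{(1+4g)^3}.
\end{equation}

The space $\So$ consists of the series $\sum_{n\ge1}x_nt^n$ with $x_n\to0$ in
$\Q_2$, with norm $\max|x_n|$; the appendix recalls why. Congruences in $\So$
refer to its unit ball. Any sequence $f_1,f_2,\ldots$ in $\So$ with
$f_n\equiv t^n\bmod2$ is an orthonormal basis, since the map $t^n\mapsto f_n$
differs from the identity by an operator of norm less than~1. By
(\ref{classical}), $g$ is the unique fixed point of $x\mapsto t(1+4x)^3$ in
$t\Q_2[[t]]$. This map is a contraction of the unit ball of $\So$, so $g\in\So$
and $g\equiv t\bmod 4$.

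We use the convention that $\binom ab=0$ unless $0\le b\le a$. For $k\ge1$, the
binomial theorem gives
\begin{equation}\label{laurent}
t^{-k}=\sum_{n\in\Z}4^{k+n}\binom{3k}{k+n}g^n=P_k(1/g)+c_k+R_k(g),
\qquad c_k=4^k\binom{3k}{k},
\end{equation}
where $P_k$ and $R_k$ are polynomials without constant term. We have
$P_k(g)\equiv g^k\equiv t^k\bmod4$, so the $P_k(g)$ form an orthonormal basis of
$\So$. The action of $U$ on this basis can be read off from (\ref{laurent}).

\begin{lemma}\label{trace}
For $k\ge1$ we have $2U(P_k(g))=R_k(g)$.
\end{lemma}

\begin{proof}
This is an identity of $q$-series with rational coefficients, so we may work
over~$\C$. Let $h=P_k(1/g)$. By (\ref{classical}), its trace from $\Gamma_0(2)$
to $\SL_2(\Z)$ is
\begin{align*}
h(\tau)+h\Big(\frac{-1}{\tau}\Big)+h\Big(\frac{-1}{\tau+1}\Big)
&=h(\tau)+P_k\Big(g\Big(\frac\tau2\Big)\Big)
 +P_k\Big(g\Big(\frac{\tau+1}2\Big)\Big)\\
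&=P_k(1/g)+2U(P_k(g)).
\end{align*}
Subtracting $t^{-k}$, we find that $2U(P_k(g))-R_k(g)-c_k$ is invariant under
$\SL_2(\Z)$. It is holomorphic on the upper half plane and at $q=0$, where its
value is $-c_k$. Hence it is the constant $-c_k$.
\end{proof}

The next identity will be used twice, first with $m=3$ and then with $m=2$.

\begin{lemma}\label{telescope}
For integers $m\ge2$ and $k,l\ge1$,
$$\sum_{n\ge1}n\binom{mk}{k+n}\binom{ml}{l-n}
=\frac{m-1}{m}\cdot\frac{kl}{k+l}\binom{mk}{k}\binom{ml}{l}.$$
\end{lemma}

\begin{proof}
Put $T_n=\binom{mk}{k+n}\binom{ml}{l-n}$ and $W_n=(k+n)(ml-l+n)T_n$. The rule
$(b+1)\binom a{b+1}=(a-b)\binom ab$ gives $W_{n+1}=(mk-k-n)(l-n)T_n$, and so
$$W_n-W_{n+1}=m(k+l)\,nT_n.$$
Summing over $n\ge0$ leaves $W_0=(m-1)klT_0$ on the left.
\end{proof}

\begin{lemma}\label{cauchy}
For $k\ge1$ we have
$$U(P_k(g))=\sum_{l\ge1}\frac{k\,c_kc_l}{3(k+l)}\,t^l.$$
\end{lemma}

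\begin{proof}
By Lemma~\ref{trace}, the coefficient of $t^l$ on the left is
$\frac1{2l}\Res_{t=0}\,t^{-l}\,dR_k(g)$. We may compute the residue in the local
parameter $g$. By (\ref{laurent}), and Lemma~\ref{telescope} with $m=3$, the
coefficient is
\[
\frac{4^{k+l}}{2l}\sum_{n\ge1}n\binom{3k}{k+n}\binom{3l}{l-n}
=\frac{k\,c_kc_l}{3(k+l)}.\qedhere
\]
\end{proof}

To factor this matrix, define for $k,n\ge1$
$$e_{k,n}=c_k\binom{2k}{k+n}\Big/\binom{2k}{k}
=\frac{4^k\,k!\,(3k)!}{(2k)!\,(k+n)!\,(k-n)!},$$
which is zero for $n>k$. Observe that $\frac23e_{n,n}^2=d_n$. Since
$\binom{2l}{l-n}=\binom{2l}{l+n}$, Lemma~\ref{telescope} with $m=2$ says that
\begin{equation}\label{factor}
\frac{k\,c_kc_l}{3(k+l)}=\frac2{3l}\sum_{n\ge1}n\,e_{l,n}e_{k,n}
=\sum_{n\ge1}a_{l,n}\,d_n\,b_{n,k},
\end{equation}
where
$$a_{l,n}=\frac{n\,e_{l,n}}{l\,e_{n,n}},\qquad b_{n,k}=\frac{e_{k,n}}{e_{n,n}}.$$
The matrices $A=(a_{l,n})$ and $B=(b_{n,k})$ are lower and upper triangular
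respectively, with ones on the diagonal. (They differ from the matrices so named
in \cite{BC}.)

\begin{lemma}\label{integral}
If $k>n$, then $a_{k,n}$ and $b_{n,k}$ have valuation at least $(k-n)/2$. In
particular, $A$ and $B$ are congruent to the identity modulo~$2$.
\end{lemma}

\begin{proof}
Write $k=n+r$. Both numbers are integer multiples of $e_{k,n}/(k\,e_{n,n})$.
Since $(2i)!/(2^ii!)$ is odd for every $i$, this quotient is a 2-adic unit times
$$\frac{2^r\,(3k-1)!\,(2n)!}{(3n)!\,(2n+r)!\,r!}
=2^r\binom{3k-1}{r}\,
\frac{(3n+1)(3n+2)\cdots(3n+2r-1)}{(2n+1)(2n+2)\cdots(2n+r)}.$$
The even factors in the last denominator are the numbers $2(n+s)$ with
$1\le s\le r/2$. For each of them the factor $3(n+s)$ occurs in the numerator,
because $3s<2r$. So the last fraction has valuation at least $-r/2$, and the
whole expression has valuation at least $r/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
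By Lemma~\ref{integral}, the series $Q_n=\sum_la_{l,n}t^l$ lies in $\So$ and is
congruent to $t^n$ modulo~2. So the $Q_n$ form an orthonormal basis, and the
matrix $C$ whose columns express them in terms of the $P_k(g)$ is congruent to
the identity modulo~2. Lemma~\ref{cauchy} and (\ref{factor}) give
$$U(P_k(g))=\sum_{n\le k}d_nb_{n,k}\,Q_n.$$
Hence the matrix of $U$ in the basis $(Q_n)$ is $DE$, where $E=BC$ is congruent
to the identity modulo~2.

For a compact operator written in an orthonormal basis, the coefficient of
$(-X)^n$ in the characteristic power series is the convergent sum of the
principal $n\times n$ minors \cite[\S5]{serre}. For $DE$ this sum is
$$\sum_{|I|=n}\det(E_I)\prod_{i\in I}d_i,$$
where $E_I$ is the submatrix of $E$ with rows and columns in $I$. Every
$\det(E_I)$ is a unit. By (\ref{increasing}), the term with $I=\{1,\ldots,n\}$
has strictly smaller valuation than all the others. The sum therefore has
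valuation $v_2(d_1\cdots d_n)$. The same holds with $E$ replaced by the identity,
and the theorem follows.
\end{proof}

\noindent{\bf Remark.} Theorem~1 of \cite{BC} is phrased in terms of the series
$1+\sum_{n\ge1}\delta_1\cdots\delta_nX^n$, where
$$\delta_n=\frac{2^{2n}\,(12n+2)!\,(6n)!}{(8n+2)!\,(8n-2)!\,(-12n)}.$$
By the rule $v_2((2i)!)=i+v_2(i!)$, the numerator has valuation
$14n+1+2v_2((3n)!)$ and the denominator has valuation $14n+2v_2(n!)$. Thus
$v_2(\delta_n)=v_2(d_n)$, and that form of the theorem is proved as well.

\section{Extensions and Limitations}

\subsection{Where does the formula come from?}

The proof produces $d_n$ in the form
$$d_n=\frac23\left(4^n\binom{3n}{n}\Big/\binom{2n}{n}\right)^2.$$
The factor $4^n\binom{3n}{n}$ is the constant term of $(j/64)^n$ as a Laurent
polynomial in $g$. It occurs squared because it scales both the rows and the
columns in Lemma~\ref{cauchy}. The factor $\binom{2n}{n}^{-2}$ comes from the
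$n$th pivot of the Cauchy matrix.

\subsection{Other weights and other primes}

Lemma~\ref{trace} has an analogue, with the same proof, for each prime $p$ such
that $X_0(p)$ has genus zero. Lemma~\ref{cauchy} uses more: $j$ vanishes at only
one point of $X_0(2)$, so that each coefficient in (\ref{laurent}) involves a
single binomial coefficient. This fails for odd $p$. We make no claim about the
formulae conjectured for $p=3$ and $p=5$ in \cite{loeffler}, or about the
conjectures of \cite{BC} in other weights.

\section{Appendix: The overconvergent disc.}

For completeness we justify the description of $\So$ used above. The argument is
that of the appendix to \cite{BC}, with a Weierstrass coefficient in place of a
theta series.

By definition, the $2^{-1/2}$-overconvergent locus is obtained by discarding the
elliptic curves with potentially good reduction at which a lift of the Hasse
invariant has valuation greater than $1/2$. The forms of weight~0 and tame
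level~1 are the rigid analytic functions on what remains of the $j$-line, with
the supremum norm. (Equivalently, they are the invariant functions on the
preimage of this region at an auxiliary full level.) The cusp forms are those
that vanish at $j=\infty$.

\begin{proposition}
The $2^{-1/2}$-overconvergent locus in the $j$-line is the disc $|t|\le1$.
Consequently $t,t^2,t^3,\ldots$ is an orthonormal basis of $\So$.
\end{proposition}

\begin{proof}
Points with $|j|>1$ are not discarded, and they satisfy $|t|\le1$. If $|j|\le1$,
then over a finite extension of $\Q_2$ the curve has an integral equation
$$y^2+\alpha_1xy+\alpha_3y=x^3+\alpha_2x^2+\alpha_4x+\alpha_6$$
with unit discriminant. The coefficient $\alpha_1$ lifts the Hasse invariant, and
$j$ is a unit times the cube of
$$(\alpha_1^2+4\alpha_2)^2-24(\alpha_1\alpha_3+2\alpha_4)
\equiv\alpha_1^4\pmod 8.$$
Hence $v_2(\alpha_1)>1/2$ if and only if $v_2(j)>6$, that is, if and only if
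$|t|>1$.
\end{proof}

\end{document}
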